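# Mixing Color Coding with Subexponential Search: Weighted $k$-Path Below $2^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The descendants of color coding find a lightest path on $k$ nodes in time $O^*(2^{k+o(k)})$, and base 2 has long been the target of this line of work. We show that it is not the limit. For an absolute constant $\varepsilon_0>0$, Weighted $k$-Path on directed graphs, with arbitrary weights given in binary, can be solved in randomized time $O^*(2^{(1-\varepsilon_0)k})$. For every $\varepsilon>0$, it can also be solved in randomized time $O^*(2^{(1+\varepsilon)k})$ using only $O^*(2^{\varepsilon k})$ space. The central component is a "capturing" lemma, which shows that a divide-and-color step can locate every node whose color it pays for. We mix it with representative sets, containers and the recent subexponential algorithm for Hamiltonicity.

## 1 Introduction

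A parameterized algorithm confines the superpolynomial part of its running time to a function of a parameter $k$. We use $O^*$ to suppress factors polynomial in the length of the input. Color coding [2] gave single-exponential algorithms for finding many small patterns, and $k$-Path has been the benchmark for each of its successors.

These successors fall into two groups. Algebraic sieves solve directed $k$-Path in randomized time $O^*(2^k)$ [16, 23], and undirected $k$-Path in time $O^*(1.66^k)$ [3]. On weighted inputs, their running time grows with the numerical value of the weights. Divide-and-color [6] and representative sets [10] accept arbitrary weights, but have not gone below base 2. We consider the following problem.

**Weighted $k$-Path:** The input is a directed graph $G=(V,E)$, integer edge weights written in binary, and $k\in\mathbb N$. The task is to find a simple directed path on exactly $k$ nodes of minimum weight, if one exists.

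Divide-and-color solves it in time $O^*(4^k)$ and polynomial space [6]. With exponential space, the base was lowered to $2.619$ [10], to $2.597$ by Zehavi's mixing strategies [24], and to $2.554$ [22]. Zehavi singled out deterministic time $O^*(2^k)$ as a major open problem. Nederlof [19] essentially reached it, with time $O^*(2^{k+O(\sqrt k\log^2k)})$ and tables of size about $2^k$. This is the best bound in the literature, even for randomized algorithms.

The recent refutations of the Exponential Time Hypothesis [8, 20] yield a $2^{o(n)}$-time algorithm for Hamiltonicity [15]. Two obstacles separate that result from Weighted $k$-Path. First, $|V|$ may be far larger than $k$. Indeed, a deterministic $O^*(2^{o(k)})$-time algorithm for directed $k$-Path would imply $\mathrm{FPT}=\mathrm W[1]$ [14]. Second, long weights do not fit into small formulas. For example, the subexponential algorithm for weighted Steiner Tree in [12] assumes weights of at most $n^{1-\delta}$ bits.

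We solve Weighted $k$-Path in randomized time $O^*(2^{(1-\varepsilon_0)k})$ by combining the following elements.

- A divide-and-color step that also returns $O(k)$ nodes containing those whose colors mattered.
- Representative sets mixed with containers, which make a set of $O(k)$ nodes meet the solution in few intervals.
- A join of short lists, finished by an Orthogonal Vectors computation.
- A way to optimize arbitrary weights on sparse graphs, using sums of several solutions.

Our algorithms are randomized, and we leave their derandomization open. The constant $\varepsilon_0$ is tiny, and the polynomial factors have very large degrees. Both results rely on the Hamiltonicity algorithm of [15], which rests on the recent manuscripts [8, 20]. The method is specific to paths and cycles: the same saving for $k$-Tree would speed up general Set Cover [17].

**Organization:** Section 2 presents the known techniques in the form we need. Section 3 describes our two strategies and states the results. Section 4 proves the capturing lemma, and Sections 5 and 6 carry out the strategies. Appendix A handles sparse graphs.

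## 2 Color Coding-Related Techniques

**Conventions:** We search for a lightest *cycle* on exactly $k$ nodes. To solve the path problem, add a node joined in both directions to all other nodes by edges of weight $-1-\sum_e|w(e)|$, and increase $k$ by one.

Replace the weight of the $i$th edge $e_i$ by $2^{|E|}w(e_i)+2^{i-1}$. This preserves strict comparisons and gives distinct edge sets distinct weights. All outputs can be checked, so we assume that a $k$-cycle exists. Throughout, $P$ denotes the unique lightest one, and
$$\|U\|=|U\cap V(P)|\qquad\text{for }U\subseteq V.$$

Parameters such as $C,\varepsilon,g,L$ are constants, on which $O(\cdot)$ and $O^*(\cdot)$ may depend. We assume that $k$ is large relative to them, as otherwise brute force takes polynomial time. A probability is $\Omega^*(p)$ if it is at least $p$ divided by a polynomial. To *guess* is to choose uniformly at random. A *$\rho$-random* set contains each element independently with probability $\rho$. Logarithms are to base 2.

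**Two Known Algorithms:** We use the following as black boxes.

**Theorem 1 ([15, Theorem 1.1]).** *Whether a directed graph on $n$ nodes has a Hamiltonian cycle can be decided in deterministic time $2^{O(n(\log\log n)^2/\sqrt{\log n})}$.*

**Theorem 2 ([1, 5]).** *There is $a>0$ such that, for every constant $d\ge2$, one can decide in deterministic time $O(M^{2-a/\log d})$ whether two lists of $M$ subsets of a universe of size $d\log M$ contain a disjoint pair, one set from each list.*

**Representative Sets:** A *linkage* is a nonempty edge set $Q$ that forms node-disjoint paths. Let $S$ and $T$ be the sets of first and last nodes of these paths, and let $\operatorname{int}(Q)$ be the set of their other nodes. The *type* of $Q$ is $(S,T,|Q|)$.

Following the rank-based approach [4], let $a(Q)$ be the vector over $\mathbb F_2$, indexed by sets $D\subseteq S\cup T$, whose entry is 1 exactly when no path of $Q$ has precisely one end in $D$.

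**Observation 1.** *Let $Q\subsetneq E(P)$ be a linkage, and let $\bar Q=E(P)\setminus Q$. Some linear functional is nonzero at $a(Q)$, but vanishes at $a(Q')$ for every lighter linkage $Q'$ of the same type with $\operatorname{int}(Q')\cap\operatorname{int}(\bar Q)=\emptyset$.*

*Proof.* Fix $s\in S$ and take $\sum_{D\ni s}a(Q')_D\,a(\bar Q)_D$. This is $2^{c-1}$ modulo 2, where $c$ is the number of cycles formed by the two pairings of $S$ with $T$. For $Q'=Q$ we have $c=1$. If $c=1$ and the interiors are disjoint, then $Q'\cup\bar Q$ is a $k$-cycle, so $Q'$ is not lighter than $Q$. ∎

The next lemma combines this observation with the algebraic computation of representative sets [10].

**Lemma 1.** *Let $(S,T,p)$ be a type with $p\le k/4$, and put $K=4^p\binom kp$. In time $O^*(K^{O(1)})$, with an absolute constant in the exponent of $K$, we can list at most $K$ linkages of this type, including every subset of $E(P)$ of this type.*

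*Proof.* We first show how to prune a list of linkages of a common type $(S',T',p')$, where $p'\le p$. Over a field of characteristic 2, give the nodes distinct Vandermonde columns of length $k-2|S'|$. Let $b(Q')$ be the vector of maximal minors of the columns of $\operatorname{int}(Q')$. Keep $Q'$ only if $a(Q')\otimes b(Q')$ is outside the span of the vectors of lighter listed linkages. At most $K$ linkages remain.

Suppose that $Q\subseteq E(P)$ is listed. The columns of $\operatorname{int}(Q')$ and $\operatorname{int}(\bar Q)$ form a square matrix. Its determinant is linear in $b(Q')$, and is nonzero exactly when these two sets are disjoint. The tensor product of this functional with that of Observation 1 is nonzero at the vector of $Q$ and zero at all lighter ones. Hence $Q$ is kept.

Now build linkages one edge at a time, completing their paths in a fixed order of $S$, and prune each type after every step. In an intermediate type, $S'$ is a prefix of $S$, and $T'$ has at most one node outside $T$. Thus there are only $O^*(2^p)$ such types. ∎

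**Divide-and-Color:** A divide-and-color step confines part of a solution to a random set $F$. Let $\mathcal L$ be a list from Lemma 1. We say that $Q\in\mathcal L$ *wins in* $F$ if $\operatorname{int}(Q)\subseteq F$ and $a(Q)$ is outside the span of
$$\{a(Q'): Q'\in\mathcal L\text{ is lighter than }Q,\ \operatorname{int}(Q')\subseteq F\}.$$
Winners are found by Gaussian elimination. They have the following properties, the last by Observation 1.

- **(W1)** At most $4^{|S|}$ linkages win in $F$.
- **(W2)** If $Q$ wins in $F$ and $\operatorname{int}(Q)\subseteq F'\subseteq F$, then $Q$ wins in $F'$.
- **(W3)** If $Q\subseteq E(P)$ and $F\cap V(P)=\operatorname{int}(Q)$, then $Q$ wins in $F$.

**Containers:** A *$U$-ear* is a subpath of $P$ with at least one edge, both ends in $U$, and no other node in $U$. The next lemma adapts the container arguments of Koana, Kumabe and Nederlof [15] and of Chen, Mao and Zhang [7].

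**Lemma 2.** *Fix $C,L,\varepsilon$. Given $U$ with $|U|\le Ck$, we can output, in time $O^*(2^{\varepsilon k})$, a set of $O(k)$ edges. With probability at least $2^{-\varepsilon k}$, this set contains every $U$-ear that has at most $L$ edges.*

*Proof.* Assume $\varepsilon<1$. Let $\mathcal E$ be the set of these ears, and let $t=\lceil\theta k\rceil$ for a small constant $\theta>0$.

Apply Lemma 1 to all types with $S,T\subseteq U$, $|S|=|T|\le t$ and $p\le Lt$. Cut each listed linkage at the nodes of $U$. Let $\mathcal F$ consist of the empty set and those resulting sets that have at most $t$ paths, each with at most $L$ edges. Then $\mathcal F$ contains every subset of $\mathcal E$ of size at most $t$. For small enough $\theta$, we have $|\mathcal F|\le2^{\varepsilon k}$, and the time is as claimed.

Let $d=2^{1/\theta}$, so that $d^t>|\mathcal F|$. Write $N(J)$ for the number of members of $\mathcal F$ that contain $J$. Choose an inclusion-maximal $J\subseteq\mathcal E$ with $|J|\le t$ and $N(J)\le|\mathcal F|d^{-|J|}$. The empty set qualifies, so $J$ exists. Since $N(J)\ge1$, we have $|J|<t$. By maximality, every $e\in\mathcal E$ satisfies
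$$N(J\cup\{e\})>N(J)/d.$$
By double counting, at most $td$ paths $e$ satisfy this inequality. We guess $J\in\mathcal F$ and output their edges. ∎

## 3 Our Mixing Strategies

Both strategies cut $P$ into a large constant number $g\ge16$ of *segments* $P_1,\dots,P_g$. Put $\ell=\lceil k/g\rceil$. Each segment has a prescribed number of edges, either $\ell-1$ or $\ell$. The $g$ ends of the segments are the *junctions*, and there are polynomially many choices for them. For $p\le3\ell$, the lists of Lemma 1 and their winners can be computed in time $O^*(2^{\delta k})$, where $\delta=\delta(g)$ tends to 0 as $g$ grows.

**Strategy I:** If we know a set of $O(k)$ nodes that contains $P$, we can find $P$ in subexponential time (Lemmas 2 and 6). We therefore build such a set, one segment at a time.

A segment is the lightest path of its type inside a random set $F$, provided that $F$ contains the segment and avoids its *blockers*. Informally, these are the other nodes of $P$ that rule out the lighter alternatives. We pay a factor of 2 in probability for each node of the segment and for each blocker. Ordinary divide-and-color pays for the same nodes again at every level of its recursion.

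Our capturing lemma reads off from $F$ a set of $O(k)$ nodes that contains the blockers. We add this set to the one we are building, and never pay for those nodes again. Thus each node of $P$ is paid for at most once, and we obtain the following result.

**Theorem 3.** *For every $\varepsilon>0$, Weighted $k$-Path can be solved with probability at least $0.9$ in time $O^*(2^{(1+\varepsilon)k})$ and space $O^*(2^{\varepsilon k})$.*

More generally, Strategy I finishes in time about $2^{k-u}$ once a set of size $O(k)$ contains $u$ nodes of $P$.

**Strategy II:** We give $F$ a density slightly below $1/2$, so that a blocker costs less than a factor of 2. If some segment has many blockers, they are captured cheaply, and Strategy I finishes below $2^k$.

Otherwise, each segment together with its blockers is small, and we can list the possibilities for it exactly. These lists form a join with roughly $2^k$ results. Since a typical node concerns few segments, the segments can be split into two groups, each having a constant fraction of the nodes to itself. After matching on the shared nodes, it remains to test many pairs for disjointness. Theorem 2 does this faster than enumeration.

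**Theorem 4.** *There is an absolute constant $\varepsilon_0>0$ such that Weighted $k$-Path can be solved with probability at least $0.9$ in time $O^*(2^{(1-\varepsilon_0)k})$.*

Both theorems also hold for cycles on exactly $k$ nodes.

## 4 Capturing Blockers

The lemma below concerns an arbitrary downward-closed family. Its counting step follows the minimum-fragment argument of Park and Pham [21]. We choose the fragment by a smoothed objective, which lets us compute a small set that contains it. The size bound uses the entropy proof of Chang's inequality [13].

**Lemma 3.** *Fix $\varepsilon>0$ and $0<\rho<1$. Let $\mathcal D$ be a downward-closed family of subsets of a set $V'$, given by a membership oracle. There is a map $\Pi:2^{V'}\to2^{V'}$ with the following properties.*

1. *Given $F$, with $O^*(2^{\varepsilon k})$ time and queries we can output $O(k)$ elements that, with probability at least $1/2$, include $\Pi(F)$.*
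2. *For every $Y\subseteq V'$ with $|Y|\le k$ and $V'\setminus Y\in\mathcal D$, a $\rho$-random $F\subseteq V'$ satisfies*
$$\mathbb E\Big[\mathbf 1[F\in\mathcal D]\,(1-\rho)^{-|\Pi(F)\cap Y|}\Big]\ge1 .$$

*Proof.* Choose $0<\tau\le1/2$ with $(1-\tau)^{-2}\le2^\varepsilon$. Let $R\subseteq V'$ be $\tau$-random, and define
$$f(F)=\Pr[F\cup R\in\mathcal D].$$
Call $F$ *robust* if $f(F)\ge(1-\tau)^{2k}$. Robust sets belong to $\mathcal D$, by downward closure. For robust $F$, let
$$\Pi(F)=\{v: f(F\cup\{v\})\le(1-\tau)f(F)\},$$
and otherwise let $\Pi(F)=\emptyset$.

**First Property:** Let $F$ be robust. Conditioned on $F\cup R\in\mathcal D$, an element $v$ lies in $R$ with probability
$$q_v=\tau f(F\cup\{v\})/f(F).$$
The relative entropy of this conditional distribution with respect to the distribution of $R$ is $\ln(1/f(F))\le4\tau k$. As $R$ has a product distribution, this relative entropy is at least the sum of the relative entropies of the coordinates. Pinsker's inequality gives
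$$\sum_v2(\tau-q_v)^2\le4\tau k.$$
Hence at most $8k/\tau^3$ elements have $q_v\le\tau-\tau^2/2$. Every $v\in\Pi(F)$ has $q_v\le\tau-\tau^2$.

Rejection sampling with $O^*((1-\tau)^{-2k})$ trials estimates all $q_v$ to within $\tau^2/4$, with probability at least $1/2$. We output the elements whose estimate is at most $\tau-3\tau^2/4$, truncated to $8k/\tau^3$ elements.

**Second Property:** For each $W\subseteq V'$, choose $T\subseteq W\cap Y$ that maximizes
$$f(W\setminus T)\,(1-\tau)^{|T|},$$
and let $F=W\setminus T$. Since $R$ avoids $Y$ with probability at least $(1-\tau)^k$, the choice $T=W\cap Y$ has value at least $(1-\tau)^{2k}$. Therefore $F$ is robust. For $y\in T$, comparing $T$ with $T\setminus\{y\}$ gives $f(F\cup\{y\})\le(1-\tau)f(F)$.

Thus every $W$ is a disjoint union $F\cup T$ with $F\in\mathcal D$ and $T\subseteq\Pi(F)\cap Y$. Writing $\nu$ for the $\rho$-random distribution, we obtain
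$$1=\sum_W\nu(W)\le\sum_{F\in\mathcal D}\nu(F)\sum_{T\subseteq\Pi(F)\cap Y}\Big(\frac\rho{1-\rho}\Big)^{|T|}=\sum_{F\in\mathcal D}\nu(F)(1-\rho)^{-|\Pi(F)\cap Y|}.$$
∎

## 5 Solving Weighted $k$-Path in Small Space

In this section we follow Strategy I.

### 5.1 Tidying a Set of Nodes

Captured nodes may be scattered along $P$, which makes the remaining part of a segment expensive to describe. We first remove this difficulty. A pair $(U,Z)$ with $Z\subseteq U$ is *tidy* if every edge of $P$ with exactly one end in $U$ has that end in $Z$.

**Lemma 4.** *Fix $C,\varepsilon$. There is a procedure `Tidy` that, given $U$ with $|U|\le Ck$, runs in time $O^*(2^{\varepsilon k})$ and outputs $(U',Z)$ with $U\subseteq U'$, $|U'|=O(k)$ and $|Z|\le\varepsilon k$. If $\|U\|\ge2$, the output is tidy with probability $\Omega^*(2^{-\varepsilon k})$.*

*Proof.* Put $r=\lceil3/\varepsilon\rceil$ and $U_0=U$. For $i=0,\dots,r-1$, given a bound $|U_i|\le C_ik$, choose a constant $L_i\ge2/\varepsilon$ so large that $U_i$ has at most $2^{\varepsilon k/3}$ subsets of size at most $2k/L_i$. Apply Lemma 2 to $U_i$ with parameters $C_i,L_i,\varepsilon/(3r)$. Obtain $U_{i+1}$ by adding the ends of the returned edges to $U_i$. All $r$ calls succeed with probability at least $2^{-\varepsilon k/3}$.

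For some $i<r$, we have $\|U_{i+1}\setminus U_i\|\le\varepsilon k/3$. Guess this $i$. Call a $U_i$-ear *long* if it has more than $L_i$ edges, and *short* otherwise. Guess the set $Z\subseteq U_i$ of ends of long ears, which has size at most $2k/L_i$.

Let $U'$ be the union of $U_i$ and a $\frac12$-random subset of $U_{i+1}\setminus U_i$. With probability at least $2^{-\varepsilon k/3}$, it contains all interior nodes of short ears and no interior node of a long ear. Then $(U',Z)$ is tidy. ∎

### 5.2 Adding One Segment

For $0<\rho\le1/2$, write
$$\alpha=\log\frac1\rho,\qquad\beta=\log\frac1{1-\rho}.$$

**Lemma 5.** *Fix $g,\rho,C,\varepsilon$. There is a procedure `Expand` that, given $U$ with $|U|\le Ck$, runs in time $O^*(2^{(\delta+\varepsilon)k})$ and outputs $U^+\supseteq U$ of size $O(k)$. If $U$ contains the junctions, then for every $i$,*
$$\mathbb E\Big[\mathbf 1[V(P_i)\subseteq U^+]\;2^{\beta(\|U^+\|-\|U\|)}\Big]=\Omega^*\big(2^{-(\alpha-\beta)\ell-\varepsilon k}\big).$$

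*Proof.* The procedure is as follows. If a step cannot be carried out, it returns $U'$.

1. Compute $(U',Z)$ by `Tidy`, with parameter $\varepsilon/5$.
2. Guess disjoint sets $S,T,Z_0\subseteq Z$ and an integer $p\le\ell$. Compute the list of Lemma 1 for $(S,T,p)$.
3. Draw a $\rho$-random $F\subseteq V\setminus U'$, and guess a winner $Q$ in $F\cup Z_0$. Let $X=\operatorname{int}(Q)\setminus U'$.
4. Let $\mathcal D$ consist of the sets $F'\subseteq V\setminus(U'\cup X)$ such that $Q$ wins in $F'\cup X\cup Z_0$. It is downward closed by (W2). Apply Lemma 3(1) to $F\setminus X$.
5. Return the union of $U'$, $X$ and the output of Step 4.

Condition on a tidy outcome of Step 1, and let $X^*=V(P_i)\setminus U'$. If $X^*=\emptyset$, the quantity inside the expectation is at least 1.

Otherwise, let $Q^*$ consist of the edges of $P$ incident with $X^*$. As the junctions lie in $U'$, this is a linkage contained in $P_i$, and its nodes outside $X^*$ lie in $Z$. With probability at least $4^{-|Z|}/\ell$, Step 2 guesses its type and $Z_0=\operatorname{int}(Q^*)\cap U'$.

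With probability $2^{-\alpha|X^*|}$ we have $X^*\subseteq F$, independently of $F\setminus X^*$. Let $\mathcal D^*$ be the family that Step 4 defines for $Q^*$. If also $F\setminus X^*\in\mathcal D^*$, then $Q^*$ is a winner, and by (W1) it is chosen with probability at least $4^{-|Z|}$.

Let $Y=V(P)\setminus(U'\cup X^*)$. By (W3), $Y$ satisfies the hypothesis of Lemma 3(2) for $\mathcal D^*$. When $Q^*$ is chosen and Step 4 succeeds, we have $V(P_i)\subseteq U^+$ and
$$\|U^+\|-\|U\|\ge|X^*|+|\Pi(F\setminus X^*)\cap Y|.$$
By Lemma 3(2), the conditional expectation is therefore $\Omega^*(16^{-|Z|}2^{-(\alpha-\beta)|X^*|})$. The claim follows because $|Z|\le\varepsilon k/5$, $|X^*|\le\ell$, and Step 1 succeeds with probability $\Omega^*(2^{-\varepsilon k/5})$. ∎

### 5.3 Completing a Solution

Appendix A proves the following lemma.

**Lemma 6.** *Fix $C,\varepsilon$. Given a set of at most $Ck$ edges that contains $E(P)$, we can find $P$ in deterministic time $O^*(2^{\varepsilon k})$.*

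**Lemma 7.** *Fix $C,\varepsilon$. There is an algorithm `Complete`$(U,u)$, for $|U|\le Ck$ and $u\le k$, that uses time $O^*(2^{k-u+\varepsilon k})$ and space $O^*(2^{\varepsilon k})$. If $\|U\|\ge u$, it finds $P$ with probability at least $0.99$.*

*Proof.* Choose $g$ with $\delta(g)\le\varepsilon/4$, and let $\varepsilon'=\varepsilon/(4g)$. One trial guesses the junctions and adds them to $U$, obtaining $U_0$. It then calls `Expand` $g$ times, with $\rho=1/2$ and parameter $\varepsilon'$, obtaining $U_1,\dots,U_g$. The size constant grows from call to call, which Lemma 5 permits.

Suppose that the junctions are correct. Here $\alpha=\beta=1$, so induction on $i$ gives
$$\mathbb E\Big[\mathbf 1[V(P_1)\cup\dots\cup V(P_i)\subseteq U_i]\;2^{\|U_i\|}\Big]=\Omega^*\big(2^{u-i\varepsilon'k}\big).$$
Taking $i=g$, we get $V(P)\subseteq U_g$ with probability $\Omega^*(2^{u-k-g\varepsilon'k})$. In that case, every edge of $P$ is a $U_g$-ear. The trial ends by applying Lemma 2 with $L=1$ and then Lemma 6, both with parameter $\varepsilon'$.

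A trial takes time $O^*(2^{\varepsilon k/2})$ and succeeds with probability $\Omega^*(2^{u-k-\varepsilon k/2})$. Independent repetition proves the lemma. ∎

Calling `Complete`$(\emptyset,0)$ proves Theorem 3.

## 6 Solving Weighted $k$-Path Below $2^k$

In this section we follow Strategy II. We use `Complete` as a black box, with its own internal constants.

### 6.1 Matching Two Lists

The next lemma treats weights by sorting into blocks, as in [9].

**Lemma 8.** *There is an absolute constant $0<c\le1/10$ with the following property. Given two lists, of $N_1$ and $N_2$ weighted sets of size at most $k$, we can find a lightest disjoint pair with probability at least $0.99$ in time*
$$O^*\big(N_1N_22^{-ck}+(N_1+N_2)2^{k/20}\big).$$

*Proof.* Let $M=\lceil2^{k/40}\rceil$. If $\min(N_1,N_2)\le M$, examine all pairs. Otherwise, color the universe randomly with $dk$ colors, for a large constant $d$. The sets of a fixed lightest disjoint pair receive disjoint color sets with probability at least $(1-1/d)^k$.

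Sort each list by weight and cut it into blocks of size $M$. Using Theorem 2, mark the pairs of blocks that contain a color-disjoint pair. This takes time $O^*(N_1N_2M^{-a/\log(40d)})$.

A marked pair $(i,j)$ can be ignored if some marked pair $(i',j')$ has $i'<i$ and $j'<j$. At most one marked pair remains for each value of $i-j$. We search the remaining ones exhaustively, in time $O^*((N_1+N_2)M)$.

Repeat this $O((1-1/d)^{-k})$ times. The repetitions add $O(k/d)$ to the exponent, whereas Theorem 2 saves $\Omega(k/\log d)$. A large enough $d$ proves the lemma. ∎

### 6.2 Sampling a Segment with Its Blockers

We choose the constants in the following order.

1. Take $\rho<1/2$ so close to $1/2$ that, with $\sigma=1-\beta>0$,
$$\alpha-\beta\le\min\{c/10,\ 5\sigma/2\}.$$
This is possible because $(\alpha-\beta)/\sigma\to2$ as $\rho\to1/2$. Note that $\sigma\le c/10$.
2. Take $g\ge16$ so large that $\delta(g)\le\sigma/12$ and Lemma 11 below holds. Put $\gamma=c/(10g)$.
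3. Take $\varepsilon>0$ sufficiently small.

We write $\hat\varepsilon$ for any constant that tends to 0 with $\varepsilon$ when $\rho$ and $g$ are fixed.

A *sample* is the pair $(U,Z)$ obtained by applying `Expand` to the set of junctions and then applying `Tidy`. Drawing it takes time $O^*(2^{(\delta+\varepsilon)k})$.

**Lemma 9.** *For every $i$, there is a set $A_i$ with $V(P_i)\subseteq A_i\subseteq V(P)$, consisting of at most $\varepsilon k$ intervals of $P$, such that a sample is tidy and satisfies $U\cap V(P)=A_i$ with probability*
$$\Omega^*\big(2^{-\beta|A_i|-(\alpha-\beta)\ell-\hat\varepsilon k}\big).$$

*Proof.* Let $p_A$ be the probability that a sample is tidy and $U\cap V(P)=A$. By Lemmas 5 and 4,
$$\sum_{A\supseteq V(P_i)}p_A\,2^{\beta|A|}=\Omega^*\big(2^{-(\alpha-\beta)\ell-2\varepsilon k}\big).$$
If $p_A>0$, then $A$ consists of at most $\varepsilon k$ intervals, because $|Z|\le\varepsilon k$. There are at most $2^{\hat\varepsilon k}$ such sets. Let $A_i$ be one with the largest term. ∎

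Fix these sets for the analysis. The *signature* of $v\in V(P)$ is the nonempty set $\{i:v\in A_i\}$. Let $V_J$ be the set of nodes with signature $J$. The *true record* for $i$ consists of $P_i$ and the sets $V_J$ with $J\ni i$.

**Lemma 10.** *If $|A_i|<3\ell$, then in time $O^*(2^{(\delta+\varepsilon)k})$ we can output the true record for $i$ with probability $\Omega^*(2^{-|A_i|-(\alpha-\beta)\ell-\hat\varepsilon k})$.*

*Proof.* Draw a sample, and suppose that it is as in Lemma 9. Let $Q$ be the set of edges of $P$ inside $A_i$, and let $Z_0$ be the set of nodes of $A_i$ not incident with $Q$. The linkage $Q$ has fewer than $3\ell$ edges. By tidiness, its end sets $S,T$ and the set $Z_0$ lie in $Z$. Guess these three sets and $|Q|$.

By (W3), $Q$ wins in $U\setminus(S\cup T\cup Z_0)$. Guess a winner. By (W1), we now know the paths that $P$ induces on $A_i$, with probability $\Omega^*(16^{-\varepsilon k})$.

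The signature changes along at most $2g\varepsilon k$ edges of $P$. Guess which edges of $Q$ these are, and guess the signature on each of the at most $(2g+1)\varepsilon k$ resulting stretches. There are $2^{\hat\varepsilon k}$ choices. They determine all $V_J$ with $J\ni i$, and $P_i$ is the subpath of $Q$ between its two junctions. Finally, use $\beta\le1$. ∎

A *profile* assigns an integer $n_J\ge0$ to each nonempty $J\subseteq[g]$, so that
$$\sum_Jn_J=k\qquad\text{and}\qquad a_i:=\sum_{J\ni i}n_J<3\ell\ \text{ for all }i.$$
There are polynomially many profiles. If all $|A_i|<3\ell$, then $n_J=|V_J|$ is a profile, and $a_i=|A_i|$.

**Lemma 11.** *If $g$ is large enough, every profile admits a partition $[g]=I_1\cup I_2$ such that $k_h:=\sum_{J\cap I_h\ne\emptyset}n_J\le0.9k$ for $h=1,2$.*

*Proof.* Choose the partition uniformly at random. By convexity,
$$\mathbb E[k-k_h]=\sum_Jn_J2^{-|J|}\ge k\,2^{-3g\ell/k}\ge0.12k.$$
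Moving one index changes $k_h$ by less than $3\ell$. By the bounded differences inequality, $\Pr[k_h>0.9k]\le e^{-\Omega(g)}<1/2$. ∎

### 6.3 The Algorithm

Given a profile, a *record* for $i$ consists of a path of the prescribed length between the junctions of segment $i$, together with a node set of size $n_J$ for each $J\ni i$. For a family $\Sigma$ of signatures, let $n_\Sigma=\sum_{J\in\Sigma}n_J$.

To *filter* a list $\mathcal R$ by $\Sigma$, group its members by their sets indexed by $\Sigma$. Call a group *popular* if it has more than $|\mathcal R|\,2^{-n_\Sigma+\gamma k}$ members. For each popular group, call `Complete`$(U,n_\Sigma)$, where $U$ is the union of those sets, and then delete the group.

**Algorithm `PathAlg`.** For every choice of junctions, perform Steps 1 and 2. At the end, return the lightest $k$-cycle found.

1. For $u=3\ell,\dots,k$, draw $O^*(2^{(1-\sigma/6)u+\hat\varepsilon k})$ samples $(U,Z)$, and call `Complete`$(U,u)$ on each.
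2. For every profile, take $I_1,I_2$ from Lemma 11 and proceed as follows.
   - **(a)** For each $i$, run the procedure of Lemma 10 $O^*(2^{a_i+(\alpha-\beta)\ell+\hat\varepsilon k})$ times. Let $\mathcal R_i$ be the list of outputs that are records for this profile.
   - **(b)** For $h=1,2$ and $i\in I_h$, let $\Sigma_i$ consist of the signatures that contain both $i$ and a smaller index of $I_h$. Filter $\mathcal R_i$ by $\Sigma_i$.
   - **(c)** For $h=1,2$, build a list $\mathcal T_h$ of tuples of records. Start from the empty tuple. For $i\in I_h$ in increasing order, extend each tuple by every record of $\mathcal R_i$ that agrees with it on $\Sigma_i$. Keep a completed tuple only if the interiors of its paths avoid each other and the junctions.
   - **(d)** Let $\Sigma$ consist of the signatures that meet both $I_1$ and $I_2$. Filter $\mathcal T_2$ by $\Sigma$.
   - **(e)** Group $\mathcal T_1$ and $\mathcal T_2$ by their sets indexed by $\Sigma$. Apply Lemma 8 to each pair of corresponding groups. Here a tuple stands for the set of interior nodes of its paths, and carries the total weight of these paths.

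The numbers of repetitions are chosen so that each sampling event used below fails with probability at most $1/(100g)$.

*Proof of Theorem 4.*

**Correctness:** Consider the iteration with the true junctions. Suppose first that $u=|A_i|\ge3\ell$ for some $i$. Then
$$\beta u+(\alpha-\beta)\ell\le(1-\sigma)u+\tfrac56\sigma u=(1-\sigma/6)u.$$
By Lemma 9, Step 1 draws a sample with $\|U\|=u$, and `Complete` finds $P$.

Otherwise, consider the true profile. By Lemma 10, each $\mathcal R_i$ contains the true record. If a filter deletes a true record, or the tuple of true records, then it first calls `Complete` on $n_{\Sigma'}$ nodes of $P$, where $\Sigma'$ is the family it filters by. That call finds $P$.

If no such deletion occurs, the two true tuples lie in corresponding groups in Step 2(e). Every disjoint pair of tuples forms a $k$-cycle, so the lightest disjoint pair in those groups forms $P$. In all cases, the algorithm succeeds with probability at least $0.9$.

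**Running Time:** The following bounds hold for every choice of junctions and profile.

For a fixed $u$, Step 1 takes time
$$O^*\big(2^{(1-\sigma/6)u+\hat\varepsilon k}\,(2^{\delta k}+2^{k-u})\big).$$
Since $3k/g\le u\le k$ and $\delta\le\sigma/12$, this is $O^*(2^{(1-\sigma/(2g)+\hat\varepsilon)k})$. Step 2(a) takes time $O^*(2^{k/2})$.

A filter by $\Sigma'$ finds fewer than $2^{n_{\Sigma'}-\gamma k}$ popular groups. Its calls to `Complete` therefore take time $O^*(2^{(1-\gamma+\varepsilon)k})$ in total.

In Step 2(c), processing $i$ multiplies the number of tuples by at most
$$O^*\big(2^{a_i-n_{\Sigma_i}+(\alpha-\beta)\ell+\gamma k+\hat\varepsilon k}\big).$$
The numbers $a_i-n_{\Sigma_i}$, for $i\in I_h$, are nonnegative and sum to $k_h$. By the choice of $\rho$ and $\gamma$, both the size of $\mathcal T_h$ and the time to build it are
$$O^*\big(2^{k_h+ck/5+\hat\varepsilon k}\big)\le O^*\big(2^{(0.92+\hat\varepsilon)k}\big).$$

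We have $n_\Sigma=k_1+k_2-k$. After Step 2(d), each group of $\mathcal T_2$ thus has size $O^*(2^{k-k_1+ck/5+\gamma k+\hat\varepsilon k})$. Multiplying by $|\mathcal T_1|$, the total number of pairs of tuples in corresponding groups is $O^*(2^{(1+c/2+\hat\varepsilon)k})$. By Lemma 8, Step 2(e) takes time
$$O^*\big(2^{(1-c/2+\hat\varepsilon)k}+2^{(0.97+\hat\varepsilon)k}\big).$$

The smallest saving among these bounds is $\sigma/(2g)$. For small enough $\varepsilon$, the theorem holds with $\varepsilon_0=\sigma/(4g)$. ∎

## A Solving Sparse Instances: Proof of Lemma 6

### A.1 Paths with Side Conditions

The following is a variant of the textbook reduction from satisfiability to Hamiltonicity.

**Lemma 12.** *Let $H$ be a directed graph with nodes $s,t$, and let $\Gamma$ be a Boolean circuit of fan-in two on the edge indicators of $H$. If their total size is $N$, we can decide in time $2^{o(N)}$ whether some simple $s$–$t$ path satisfies $\Gamma$.*

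*Proof.* Convert $\Gamma$ to a CNF formula of size $O(N)$ with auxiliary variables. Subdivide every edge. For each auxiliary variable, append two parallel paths of length two at $t$, and move $t$ to their common end. Each variable now states whether a particular node is on the path.

Replace each node $v$, whose variable has $d\ge0$ occurrences, by a bidirected *row*
$$a_v,\ c_0,\ x_1,\ y_1,\ c_1,\ \dots,\ x_d,\ y_d,\ c_d,\ b_v.$$
Add a node for each clause. If the $j$th occurrence is positive and lies in clause $K$, add $x_j\to K\to y_j$. If it is negative, add $y_j\to K\to x_j$. Replace each edge $(u,v)$ by $b_u\to a_v$.

Let $v_1,\dots,v_h$ be the replaced nodes. Add a path $q_0\to\dots\to q_h$, the edges $q_{i-1}\to b_{v_i}$ and $a_{v_i}\to q_i$ for all $i$, and the edges $b_t\to q_0$ and $q_h\to a_s$.

In a Hamiltonian cycle, each $c_j$ lies between its only two neighbors. Consequently, $x_j$ and $y_j$ are either consecutive or both next to their clause node. Each row is therefore traversed from end to end, with detours to clauses that its direction satisfies. The rows traversed backward are those visited between $q_0$ and $q_h$. Those traversed forward form a simple $s$–$t$ path, which satisfies the formula.

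Conversely, a satisfying path gives such a cycle. The new graph has $O(N)$ nodes, so Theorem 1 applies. ∎

For Lemma 6, try each node as a node of $P$, and split it into $s$ and $t$. Let $N\le Ck$ be the number of edges. Let $\mathcal A\subseteq\{0,1\}^N$ be the set of incidence vectors of simple $s$–$t$ paths with $k$ edges, and skip the node if $\mathcal A$ is empty. After adding a constant to all weights, we may assume $w\ge0$.

Call a set $A$ *definable* if, for a constant $R$, it is the set of sums of those $R$-tuples from $\mathcal A$ that a given circuit of size $O(N)$ accepts. Write $mA$ for the set of sums of $m$ elements of $A$. Taking $mA$ for a constant $m$ preserves definability, and so does prescribing the values of some coordinates.

For a definable $A$ and a constant $M$, a *query* asks whether some $x\in A$ satisfies any chosen subset of the following conditions:

- some coordinates of $x$ have prescribed values;
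- $z-x\in(M-1)A$, for a given vector $z$;
- $w'\cdot x$ has a given residue modulo $q$, for given $w'$ and $q\le N^{O(1)}$.

Each condition has a circuit of size $O(N)$. For the last one, write the reduced coefficients with $O(1)$ digits in base $\lceil\sqrt N\rceil$. For each digit position and digit value, add the corresponding coordinates with a linear-size counter. Then combine the resulting $O(\sqrt N)$ numbers of $O(\log N)$ bits. Applying Lemma 12 to constantly many copies of the graph in series answers a query in time $O^*(2^{o(N)})$.

### A.2 Handling the Weights

We use weight scaling [11]. A query can read only a few bits of the weight, so we need another way to certify that the higher bits are nearly optimal. If a sum of $M$ solutions is nearly as light as possible, then so is each summand. We therefore describe the light solutions by a short list of light sums.

**Definition 1.** Let $\mu=\min_{x\in A}w\cdot x$ and $\kappa\ge M$. An *$(M,\kappa)$-cover* of $A$ is a list $\mathcal S\subseteq MA$ such that every $x\in A$ has some $z\in\mathcal S$ with
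$$z-x\in(M-1)A\qquad\text{and}\qquad w\cdot z-M\mu\le\kappa\,(w\cdot x-\mu).$$

The lightest vector in a cover of $\mathcal A$ is $M$ times the unique lightest vector of $\mathcal A$. It thus suffices to compute a cover.

**Blocks:** Fix a small $\eta>0$. Put $m_i=(i+i_0)^2$, $R_1=1$ and $R_{i+1}=m_iR_i$. For a large constant $i_0$, every $i$ satisfies
$$\log(R_{i+1}+1)\le3i\log(i+i_0)\le\eta m_i.$$
Partition the coordinates into blocks $B_1,\dots,B_b$ of sizes $\lceil\eta N/\log(R_{i+1}+1)\rceil$, truncating the last block. The series $\sum_i1/(i\log(i+i_0))$ diverges, so $b$ is bounded by a constant.

**Lemma 13.** *Let $A\subseteq\{0,\dots,R_i\}^N$ be a nonempty definable set whose vectors have the same known values on $B_1,\dots,B_{i-1}$. We can compute an $(R_{b+1}/R_i,\,N^{O(1)})$-cover of $A$ of size $O^*(2^{\eta(|B_i|+\dots+|B_b|)})$, in time $O^*(2^{O(\eta N)})$. The constant in $O(\eta N)$ is absolute.*

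*Proof.* We use downward induction on $i$. For $i=b+1$, the set $A$ is a single known vector and covers itself. Otherwise, put $m=m_i$, $D=R_iN$ and $M=R_{b+1}/R_i$, and let $\pi$ be the projection onto $B_i$.

**Scales:** For an integer $j$, define
$$w_j=\lfloor w/2^j\rfloor,\qquad\mu_j=\min_{x\in A}w_j\cdot x,\qquad A_j=\{x\in A:w_j\cdot x\le\mu_j+D\}.$$
We let $j$ decrease from a value with $w_j=0$, where $A_j=A$, to a value with $2^{-j}>D$, where $A_j$ is the set of minimizers of $w$. There are polynomially many scales.

For $x\in A$, we have
$$2^jw_j\cdot x\le w\cdot x\le2^j(w_j\cdot x+D),\qquad 2w_j\cdot x\le w_{j-1}\cdot x\le2w_j\cdot x+D.$$
These inequalities imply $A_{j-1}\subseteq A_j$, as well as
$$\Delta_j:=\max_{x\in A_j}w\cdot x-\mu\le2^{j+1}D,\qquad w\cdot x-\mu\ge2^j\ \text{ for }x\in A\setminus A_j.\tag{1}$$

We maintain $\mu_j$ and $X_j=\pi(A_j)$. At the first scale, $\mu_j=0$, and $X_j$ is found with one query per vector in $\{0,\dots,R_i\}^{B_i}$.

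**Covering one scale:** We have $|0X_j|=1$ and $|mX_j|\le(R_{i+1}+1)^{|B_i|}\le2^{\eta m|B_i|}$. Hence some $1\le h\le m$ satisfies
$$|hX_j|\le2^{\eta|B_i|}\,|(h-1)X_j|.$$
For each $v\in X_j$, the translate $v+(h-1)X_j$ then occupies at least a $2^{-\eta|B_i|}$ fraction of $hX_j$. The greedy algorithm finds $O^*(2^{\eta|B_i|})$ points of $hX_j$ that hit all these translates. Add $m-h$ copies of a fixed element of $X_j$ to each point. We obtain a set $\Lambda\subseteq mX_j$ that meets $v+(m-1)X_j$ for every $v\in X_j$.

For each $\lambda\in\Lambda$, recursively compute an $(M/m,\kappa')$-cover of
$$A^\lambda=\{y\in mA:\pi(y)=\lambda\}.$$
Let $\mathcal S_j\subseteq MA$ be the union of these covers.

Every $x\in A_j$ is a summand of some $y\in A^\lambda$ all of whose $m$ summands lie in $A_j$. Thus $w\cdot y-m\mu\le m\Delta_j$. The minimum weight in $A^\lambda$ is at least $m\mu$, and $\kappa'\ge M/m$. Hence the vector $z$ that covers $y$ satisfies
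$$z-x\in(M-1)A,\qquad w\cdot z-M\mu\le\kappa'(w\cdot y-m\mu)\le\kappa'm\Delta_j.\tag{2}$$

**Moving to the next scale:** Put $D'=MD+2\kappa'mD$, which is $N^{O(1)}$. Call $z\in\mathcal S_j$ *light* if $w_j\cdot z\le M\mu_j+D'$. By (1), (2) and $\mu\le2^j(\mu_j+D)$, every $x\in A_j$ is a summand of a light $z$.

Conversely, let $x\in A$ be any summand of a light $z$. The other $M-1$ summands have $w_j$-weight at least $\mu_j$ each, so $w_j\cdot x\le\mu_j+D'$. Therefore
$$2\mu_j\le w_{j-1}\cdot x\le2\mu_j+2D'+D,$$
and $w_{j-1}\cdot x$ is determined by its residue modulo $2D'+D+1$.

Make one query for each light $z$, each value of $\pi(x)$ and each residue. This reveals all pairs $(\pi(x),\,w_{j-1}\cdot x)$ for summands $x$ of light vectors. These summands include $A_{j-1}$, so we obtain $\mu_{j-1}$ and $X_{j-1}$.

**The output:** Return the union of all $\mathcal S_j$. Given $x\in A$, take the smallest scale $j$ with $x\in A_j$. At the last scale, $\Delta_j=0$. At any other scale, (1) gives $\Delta_j\le4D(w\cdot x-\mu)$. By (2), the union is an $(M,4Dm\kappa')$-cover.

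Each call makes $O^*(2^{\eta|B_i|})$ recursive calls, and the depth is constant. This gives the size bound, and $O^*(2^{\eta N})$ calls in total. Within a call, the sumsets lie in a box of size $O(2^{\eta N})$, and there are $O^*(2^{2\eta N})$ queries. The time bound follows. ∎

Applying Lemma 13 to $\mathcal A$, with $i=1$ and $\eta$ small relative to $\varepsilon/C$, proves Lemma 6. ∎
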